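\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\e{\mathcal{E}}
\def\L{\Lambda}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\var{\operatorname{Var}}
\def\cov{\operatorname{Cov}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Determinantal processes and random exponentials:\\ excess and hereditary completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reproducing kernels at the points of a determinantal projection process are almost surely
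complete. We determine how many of them can be deleted when the process is associated with a
weighted Fock space $\H_\phi$ with $\Delta\phi\asymp(1+|z|)^{\rho-2}$: the answer is
$\lfloor(\rho+1)/2\rfloor$. In particular, the Ginibre ensemble has excess exactly one. We show
further that, with any one point deleted, the Ginibre exponentials are hereditarily complete.
For the sine kernel process we show that this last property almost surely fails, which disproves
a conjecture of Bufetov.
\end{abstract}

\section{Introduction}

A locally finite set $\L\subset\C$ defines a system of exponentials
$\e_\L=\{e^{\ol\lambda z}:\lambda\in\L\}$ in the Fock--Bargmann space. For a set $\L\subset\R$ we
use the same symbol for the system $\{e^{i\lambda x}\}$ in $L^2[-\pi,\pi]$. Ghosh \cite{Gh} proved
that $\e_\L$ is a.s.\ complete when $\L$ is the Ginibre ensemble in the first case, and the sine
kernel process in the second. Completeness leads to two finer questions.

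\begin{question}\label{q1}
How many vectors can be deleted without destroying completeness?
\end{question}

A system has \emph{excess} $n$ if it stays complete after the deletion of any $n$ vectors, and
becomes incomplete after the deletion of any $n+1$. Deleting $n$ vectors then leaves a complete
minimal system $\{v_x\}_{x\in\L}$, which has a unique biorthogonal system $\{v_x'\}_{x\in\L}$.

\begin{question}\label{q2}
Does every vector $f$ lie in the closed span of the terms of its own formal expansion
$\sum_x (f,v'_x)v_x$?
\end{question}

If so, the system is called \emph{hereditarily complete}. Equivalently (see \cite{BBB1}), the mixed
system $\{v_x\}_{x\in\L_1}\cup\{v'_x\}_{x\in\L_2}$ is complete for every partition
$\L=\L_1\sqcup\L_2$. Ordinary completeness is the case $\L_2=\emptyset$. We answer both questions
for the Ginibre ensemble.

\begin{theorem}\label{gin}
Let $\Pi$ be the Ginibre ensemble. Almost surely, $\e_\Pi$ has excess one in the Fock--Bargmann
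space, and $\e_{\Pi\setminus\{p\}}$ is hereditarily complete for every $p\in\Pi$.
\end{theorem}

Question \ref{q1} makes sense for any determinantal process $\Pi$ whose kernel $K$ is the projection
onto a space $\H$. The main theorem of \cite{Gh} says that $\{K(\cdot,x):x\in\Pi\}$ a.s.\ spans $\H$
if $\Pi$ is \emph{rigid}, meaning that the points outside any ball determine the number of points
inside it. Lyons \cite{Ly} had treated discrete spaces, and Bufetov, Qiu and Shamov \cite{BQS} later
removed the rigidity assumption, settling the Lyons--Peres conjecture. Our general result replaces
completeness by the exact excess, for the following class of spaces. Write $\br z=1+|z|$, and let
$m$ be Lebesgue measure on $\C$.

\begin{definition}
Let $\rho>0$. A continuous $\phi:\C\to\R$ is a \emph{weight of order $\rho$}, with constant $M$, if
there is a $C^2$ function $\phi_0$ such that
\[ |\phi-\phi_0|\le M,\qquad M^{-1}\br z^{\rho-2}\le\Delta\phi_0(z)\le M\br z^{\rho-2}. \]
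For $s\in\R$, $\H_{\phi,s}$ is the space of entire $F$ with
$\int|F|^2\br z^{-2s}e^{-\phi}dm<\infty$, and $\H_\phi=\H_{\phi,0}$.
\end{definition}

\begin{theorem}\label{main}
Let $\phi$ be a weight of order $\rho$, let $K$ be the reproducing kernel of $\H_\phi$, and let $\Pi$
be the determinantal process with kernel $K$ and background measure $e^{-\phi}dm$. Then $\Pi$ is
rigid, and almost surely:
\begin{itemize}
\item[(i)] $\Pi$ is a uniqueness set for $\H_{\phi,s}$ if and only if $s\le(\rho+1)/2$;
\item[(ii)] the system $\{K(\cdot,x):x\in\Pi\}$ has excess $\lfloor(\rho+1)/2\rfloor$ in $\H_\phi$.
\end{itemize}
\end{theorem}

No symmetry of $\phi$ is assumed. The case $\rho=2$ contains the generalized Ginibre processes, whose
rigidity is due to Bufetov and Qiu \cite{BQ}; all of them have excess one. The weights $|z|^\rho$
show that every finite excess occurs. For $\rho<1$ the system is minimal, so rigidity alone does not
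allow even one point to be deleted.

Earlier work on Question \ref{q1} mostly concerns the real line. Bufetov \cite{Bu1} proved that the
sine kernel process has excess one, and remarked that the excess of the Ginibre ensemble is at
most $3$. Together with \cite{Gh}, this placed it between $0$ and $3$, which is the best earlier result
known to us. Bourgade, Sodin and Zeitouni \cite{BSZ} found the excess $\lfloor\sqrt{2/\beta}\rfloor$
of the $\mathrm{Sine}_\beta$ process; see also \cite{Gor}. They also report work in progress of
Borichev and Sodin on the Fock space excess of Gaussian perturbations of a lattice. Like
\cite{Bu1,BSZ}, we reduce the problem to the size of an entire function vanishing on $\Pi$. The
combination of the Paley--Zygmund inequality with a zero--one law is used for the Paley--Wiener
space in \cite{Bu2}.

As for Question \ref{q2}, Belov \cite{Be} showed that in the Fock--Bargmann space the system
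biorthogonal to a complete minimal $\e_\L$ is complete. Baranov, Belov and Borichev \cite{BBB1,BBB2}
constructed complete minimal systems that are not hereditarily complete, both on an interval and in
the Fock--Bargmann space. Bufetov conjectured (\cite{Bu1}, Conjecture 1.2) that the sine kernel
process with one point deleted is a.s.\ hereditarily complete. We disprove this.

\begin{theorem}\label{sine}
Let $\Pi$ be the sine kernel process. Almost surely, for every $p\in\Pi$, the complete minimal
system $\e_{\Pi\setminus\{p\}}$ is not hereditarily complete in $L^2[-\pi,\pi]$.
\end{theorem}

Thus the two examples of \cite{Gh} agree on Question \ref{q1} and differ on Question \ref{q2}. The
closest deterministic results are those of Baranov, Belov and Kulikov \cite{BBK}. They relate
hereditary completeness to the logarithmic length of the set where the generating function is
large, when that set is a lacunary union of intervals. Their hypotheses do not cover our random
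sets, but their principle guides the proof of Theorem \ref{sine}. We do not settle
Question \ref{q2} for the other weights in Theorem \ref{main}.

\section{Definitions}

A determinantal process with kernel $K$ and background measure $\mu$ has correlation functions
$\det[K(x_i,x_j)]$ with respect to the powers of $\mu$. The sine kernel process has
$K(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}$ and Lebesgue measure on $\R$. This kernel reproduces the
Paley--Wiener space $PW$ of entire functions of exponential type at most $\pi$ that lie in $L^2(\R)$.
The Fourier transform turns exponentials into reproducing kernels of $PW$.

For a weight $\phi$, let $K_\phi$ be the reproducing kernel of $\H_\phi$, and let $\P_\phi,\E_\phi$
refer to its process. The Ginibre ensemble is the case $\phi=|z|^2$, $K_\phi(z,w)=e^{z\ol w}/\pi$.
Since $K_\phi(z,z)=\sup|F(z)|^2/\|F\|^2$, this quantity increases with $\phi$. We put
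\[ \K(z,w)=|K_\phi(z,w)|e^{-(\phi(z)+\phi(w))/2},\qquad \ell(z)=\br z^{1-\rho/2},\qquad
S(f)=\sum_{x\in\Pi}f(x). \]
An entire function is \emph{tempered} if it lies in some $\H_{\phi,s}$. Closed discs are denoted by
$B(z,r)$. Positive constants $c,C$ may depend on $\phi$, and in pathwise arguments on the realization.

A uniqueness set for a space is a set on which no nonzero member of the space vanishes. Let
$x_1,\dots,x_n\in\Pi$ be distinct. Multiplication by $\prod(z-x_i)$ maps the functions of $\H_\phi$
vanishing on $\Pi\setminus\{x_1,\dots,x_n\}$ bijectively onto the functions of $\H_{\phi,n}$
vanishing on $\Pi$. So (i) implies (ii) in Theorem \ref{main}, and (ii) with $\rho=2$ gives the excess
in Theorem \ref{gin}.

We will use the following known results.
\begin{itemize}
\item[(A)] A determinantal process given by a locally trace class orthogonal projection is a.s.\ a
uniqueness set for the range, and its tail $\sigma$-algebra is trivial \cite{BQS}.
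\item[(B)] For such a process, square integrable increasing functions of the configurations in two
disjoint Borel sets have nonpositive covariance (\cite{Ly1}, Section 3).
\item[(C)] The reduced Palm measure $\P^w$ of the Ginibre ensemble at $w$ is the law of
$\Pi\setminus\{x\}$, where $\Pi$ is a Ginibre ensemble, $x\in\Pi$, and $x-w$ is a standard complex
Gaussian \cite{Go}.
\end{itemize}

\section{Excess of random function systems}

In this section we prove Theorem \ref{main}, after stating four preparatory propositions.

Fix a smooth radial probability density $\nu$ with compact support in $\{1/2<|z|<1\}$. For $r\ge1$ set
\[ \nu_r=r^{-2}\nu(\cdot/r),\qquad \psi_r=\nu_r*\log|\cdot|^2,\qquad f_r=\psi_r-\psi_1. \]
Then $\Delta\psi_r=4\pi\nu_r$ and $\psi_r(z)=\psi_1(z/r)+2\log r$. The function $\psi_r$ increases
with $r$, is constant for $|z|\le r/2$, and equals $\log|z|^2$ for $|z|\ge r$. In particular $f_r$ is
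nonnegative and compactly supported.

Let $\F$ be the family of finite sums $\phi+\sum a_i\psi_{r_i}$ with $\sum|a_i|\le10$. Its members
are weights of order $\rho$ with a common constant. Indeed, $\Delta\psi_r\le\ell^{-2}/(20M)$ for $r$
larger than some $r_*$, and $\psi_r-\psi_{r_*}$ is uniformly bounded for $r\le r_*$.

\begin{proposition}\label{kernel}
Let $\phi$ be a weight of order $\rho$ with constant $M$. In each disc $B(z,\ell(z)/2)$ there is a
holomorphic $H$ with $|\phi-2\re H|\le C$. For entire $F$ and every $N\ge0$,
\begin{align}
|F(z)|^2e^{-\phi(z)}&\le C\ell(z)^{-2}\int_{B(z,\ell(z)/2)}|F|^2e^{-\phi}dm,\label{submean}\\
\K(z,w)&\le C_N\,\ell(w)^{-2}\big(1+|z-w|/\ell(w)\big)^{-N}.\label{decay}
\end{align}
These constants depend only on $\rho,M,N$. Moreover $\K(z,z)\ge c_\phi\ell(z)^{-2}$.
\end{proposition}

\begin{proposition}\label{covar}
Uniformly in $\phi'\in\F$ and $1\le r\le R$,
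\[ \cov_{\phi'}(S(f_r),S(f_R))=2\log r+O(1). \]
Also, $\E_{\phi+i\psi_1}S(f_R)=\E_\phi S(f_R)+2i\log R+O(1)$ for $i=1,2$.
\end{proposition}

These two propositions are proved in Section \ref{est}.

\begin{proposition}\label{gen}
Let $\phi$ be a weight of order $\rho$. For real $f\in C_c(\C)$,
\begin{equation}\label{tilt}
d\P_{\phi+f}=e^{-S(f)}d\P_\phi\big/\E_\phi e^{-S(f)}.
\end{equation}
Jointly with $\Pi\sim\P_\phi$ one can define a tempered function $G$ whose zeros are simple and are
exactly the points of $\Pi$, with $|G(0)|^2=\prod_{x\in\Pi}|x|^2e^{-\psi_1(x)}$. There are
$c_1,c_2>0$ such that for $0\le f\in C_c(\C)$, writing $\phi_i=\phi+i\psi_1+f$ for $i=1,2$,
\begin{align}
\E\big[|G(z)|^2e^{-S(f)}\big]&=c_1K_{\phi_1}(z,z)\,\E_{\phi+\psi_1}e^{-S(f)},\label{one}\\
\E\big[|G(z)G(w)|^2e^{-S(f)}\big]&\le c_2\frac{K_{\phi_2}(z,z)K_{\phi_2}(w,w)}{|z-w|^2}\,
\E_{\phi+2\psi_1}e^{-S(f)}.\label{two}
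\end{align}
Almost surely, every tempered function vanishing on $\Pi$ is a polynomial multiple of $G$.
\end{proposition}

For $k\ge0$ let $A_k=\{2^k\le|z|<2^{k+1}\}$ and
\[ D_k=S(f_{2^k})-\E_\phi S(f_{2^k}),\qquad
Y_k=2^{-(\rho+1)k}e^{-D_k}\int_{A_k}|G|^2e^{-\phi}dm. \]
Note that $D_0=0$.

\begin{proposition}\label{mom}
The following hold uniformly in $j,k\ge0$ and $0\le t\le1$.
\begin{itemize}
\item[(a)] $\E[(1+Y_j)e^{t(D_j-D_k)}]\le C2^{t^2|j-k|}$ and $\E[Y_je^{tD_j}]\ge c\,2^{t^2j}$.
\item[(b)] $\E[Y_jY_k]\le C$ if $|j-k|\ge2$, and $\E[Y_jY_k]\le C(k+1)$ otherwise.
\item[(c)] Put $W_k=2^{-k}|G(0)|^2e^{-D_k}$. Then $\E W_k\asymp1$, and for $j\le k$,
\[ \E[W_kY_j]\le C,\qquad \E\big[W_ke^{(D_j-D_k)/2}\big]\le C2^{5(k-j)/4}. \]
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Rigidity follows by the method of Ghosh and Peres \cite{GP}. The function
$u=(f_R-f_r)/(2\log(R/r))$ equals $1$ on $B(0,r/2)$, and $\var S(u)\to0$ as $R\to\infty$ by
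Proposition \ref{covar}. So the number of points in a ball $B\subset B(0,r/2)$ is the $L^2$ limit of
$\E S(u)-S(u1_{\C\setminus B})$.

By Proposition \ref{gen}, $\Pi$ is a uniqueness set for $\H_{\phi,s}$ exactly when
$G\notin\H_{\phi,s}$, that is, when the series
\begin{equation}\label{series}
\sum_k 2^{(\rho+1-2s)k}e^{D_k}Y_k
\end{equation}
diverges. If $2s>\rho+1$, take $0<t<\min(1,2s-\rho-1)$. Proposition \ref{mom}(a) gives
$\E(e^{D_k}Y_k)^t\le C2^{t^2k}$. So \eqref{series} has a finite moment of order $t$, and converges a.s.

Since the spaces increase with $s$, it remains to treat $2s=\rho+1$. Let
$Y_k'=Y_k1_{\{D_k\ge\sqrt k\}}$. Apply Proposition \ref{mom}(a) with $t=a/\sqrt k$ and $t=2a/\sqrt k$,
where $k\ge4a^2$. By Cauchy--Schwarz,
\[ c\,2^{a^2}\le\E\big[Y_ke^{aD_k/\sqrt k}\big]\le Ce^a+C2^{2a^2}(\E Y'_k)^{1/2}. \]
Fixing $a$ large, we get $\E Y_k'\ge c$ for large $k$. Hence $\sum_{n<k\le2n}Y'_k$ has mean at least
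$cn$, while its second moment is at most $Cn^2$ by Proposition \ref{mom}(b). The Paley--Zygmund
inequality yields, for all large $n$,
\begin{equation}\label{big}
\P\big(e^{D_k}Y_k\ge ce^{\sqrt n}\text{ for some }k\in(n,2n]\big)\ge c.
\end{equation}
With positive probability this event occurs for infinitely many $n$, and then \eqref{series} diverges.

Moving finitely many points of a configuration does not change whether it is a uniqueness set for
$\H_{\phi,s}$, as one sees by multiplying by a rational function. So, for any ball, this event depends
only on the points outside the ball and the number inside. By rigidity it agrees a.s.\ with a tail
event, and by (A) it has probability one.
\end{proof}

We now supply the proofs of Propositions \ref{gen} and \ref{mom}. Identity \eqref{tilt} is known in
greater generality \cite{Bu0}.

\begin{proof}[Proof of Proposition \ref{gen}]
Let $N_n=n+\lceil2\max_{B(0,2n)}|\phi|\rceil$. Take $i\in\{0,1,2\}$ and a weight $\phi'$ with
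$\phi'-\phi=O(\log(2+|z|))$. Let $K^{\phi'}_{n,i}$ be the reproducing kernel of the polynomials of
degree less than $N=N_n+i$ in $L^2(B(0,n),e^{-\phi'}dm)$. Its process has $N$ points, with density
\[ \frac1{N!\,\mathcal Z_{n,i}(\phi')}\prod_{j<l}|x_j-x_l|^2\prod_je^{-\phi'(x_j)}. \]

We claim that $K^{\phi'}_{n,i}\to K_{\phi'}$ locally uniformly. The kernels are locally bounded by
\eqref{submean}, so they form a normal family. If $K_\infty$ is a subsequential limit, then
$1_{B(0,n)}K^{\phi'}_{n,i}(\cdot,w)$ is bounded in $L^2(e^{-\phi'}dm)$ and tends weakly to
$K_\infty(\cdot,w)\in\H_{\phi'}$. For $F\in\H_{\phi'}$, the Taylor polynomial $F_n$ of degree $N_n-1$
satisfies $|F-F_n|\le2^{1-N_n}\max_{B(0,2n)}|F|$ on $B(0,n)$. By \eqref{submean} and the choice of
$N_n$, $1_{B(0,n)}F_n\to F$ in norm. Thus $K_\infty$ reproduces $F$, which proves the claim.

By the Fredholm expansion, $\E\prod(1+u(x_j))$ converges to its value under $\P_{\phi'}$ for each
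bounded $u$ of compact support. This gives convergence in law. It also gives \eqref{tilt}, whose
finite version is clear from the density.

Let $\Pi_n$ be the process with $i=0$ and weight $\phi$, and let
$G_n(z)=\prod_{x\in\Pi_n}(z-x)e^{-\psi_1(x)/2}$. The definition of the $i$-point correlation function
of the process with $N_n+i$ points gives, for $i=1,2$,
\begin{equation}\label{finite}
\E\Big[e^{-S(f)}\prod_{l\le i}|G_n(z_l)|^2\Big]
=\frac{\mathcal Z_{n,i}(\phi_i)}{\mathcal Z_{n,0}(\phi)}\cdot
\frac{\det[K^{\phi_i}_{n,i}(z_j,z_l)]_{j,l\le i}}{\prod_{j<l\le i}|z_j-z_l|^2}.
\end{equation}
Take $i=1$, $f=0$, $z_1=0$. Since $|x|^2e^{-\psi_1(x)}=1$ for $|x|\ge1$, the left side has a finite
positive limit. Hence so does $\mathcal Z_{n,1}(\phi+\psi_1)/\mathcal Z_{n,0}(\phi)$. The same
argument with one more point applies to
$\mathcal Z_{n,2}(\phi+2\psi_1)/\mathcal Z_{n,1}(\phi+\psi_1)$. It follows that the first ratio in
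\eqref{finite} tends to $c_i\E_{\phi+i\psi_1}e^{-S(f)}$ for some $c_i\in(0,\infty)$.

So $\E|G_n(z)|^2$ is locally bounded, uniformly in $n$, and $(\Pi_n,G_n)$ is tight. Let $(\Pi,G)$ be
a subsequential limit in law. The formula for $|G(0)|$ passes to the limit, so $G\not\equiv0$, and
Hurwitz's theorem identifies the zeros. Fatou's lemma gives \eqref{two}. Bounding $|G_n(z)|^2$ by its
mean on the unit circle about $z$ and using \eqref{finite} with $i=2$, we see that $\E|G_n(z)|^4$ is
bounded. This gives \eqref{one}. By \eqref{one} and \eqref{decay},
$\E|G(z)|^2e^{-\phi(z)}\le C\br z^\rho$, so $G$ is a.s.\ tempered.

Finally, let $F=uG$ be tempered, with $u$ entire and nonconstant. Suppose $u$ takes a value $a$
infinitely often. Divide $(u-a)G$ by a polynomial of large degree whose roots are distinct zeros of
$u-a$. The result is a nonzero member of $\H_\phi$ vanishing on $\Pi$, contrary to (A). So $u$ takes
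each value finitely often, and it is a polynomial by Picard's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mom}]
Let $j\le k$, $r=2^j$, $R=2^k$, and $f=af_r+bf_R$ with $|a|+|b|\le2$. By \eqref{tilt}, the second
derivative of $\tau\mapsto\log\E_{\phi+i\psi_1}e^{-\tau S(f)}$ is the variance of $S(f)$ under the
weight $\phi+i\psi_1+\tau f$. For $0\le\tau\le1$, Proposition \ref{covar} shows that this variance is
$2(a+b)^2\log r+2b^2\log(R/r)+O(1)$. The same proposition gives the first derivative at $0$. Hence
\begin{equation}\label{lap}
\E_{\phi+i\psi_1}e^{-aD_j-bD_k}\asymp r^{(a+b)^2-2ia}R^{-2ib}(R/r)^{b^2},\qquad i=0,1,2.
\end{equation}
When $a+b=i\in\{1,2\}$ we have $\phi_i=\phi+a\psi_r+b\psi_R$, so \eqref{decay} gives
\begin{equation}\label{diag}
K_{\phi_i}(z,z)e^{-\phi(z)}\le C\ell(z)^{-2}\max(|z|,r)^{2a}\max(|z|,R)^{2b}.
\end{equation}
Note also that $\int_{A_j}\ell^{-2}dm\asymp r^\rho$. In each use of \eqref{one} and \eqref{two} below,
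$f\ge0$.

(a) The bound without $Y_j$ is \eqref{lap} with $i=0$. From \eqref{one} with $(a,b)=(1-t,t)$ and
$(a,b)=(t,1-t)$ respectively,
\begin{align*}
\E[Y_je^{t(D_j-D_k)}]&\le Cr^{2t-1}R^{-2t}(R/r)^{t^2}\cdot r^{2-2t}R^{2t}\cdot r^{-1}=C(R/r)^{t^2},\\
\E[Y_ke^{t(D_k-D_j)}]&\le Cr^{1-2t}R^{2t-2}(R/r)^{(1-t)^2}\cdot R^2\cdot R^{-1}=C(R/r)^{t^2}.
\end{align*}
The second line can be reversed up to a constant, because
$K_{\phi_1}(z,z)\ge K_{\phi+\psi_1}(z,z)\ge c\ell(z)^{-2}|z|^2e^{\phi(z)}$. Taking $j=0$ gives the
lower bound.

(b) Use \eqref{two} with $a=b=1$. If $|w-z|<\ell(z)/4$, first bound the subharmonic function
$|Ge^{-H}|^2$ at $w$ by its Poisson integral over the circle of radius $\ell(z)/4$ about $z$, where
$H$ is as in Proposition \ref{kernel}. Then \eqref{lap} and \eqref{diag} give
\[ \E[Y_jY_k]\le Cr^{-\rho}R^{2-\rho}\int_{A_j}\int_{A_k}
\frac{\ell(z)^{-2}\ell(w)^{-2}}{\ell(z)^2+|z-w|^2}\,dm(w)\,dm(z). \]
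This is $O(1)$ if $k\ge j+2$, and $O(k+1)$ otherwise.

(c) Use \eqref{one} at $z=0$ with $(a,b)=(0,1)$ and $(a,b)=(-\frac12,\frac32)$, and \eqref{two} with
$z=0$, $w\in A_j$, $a=b=1$. The lower bound on $\E W_k$ follows from
$K_{\phi+\psi_R}(0,0)\ge e^{\psi_R(0)}K_\phi(0,0)$.
\end{proof}

\section{Hereditary completeness for the Ginibre ensemble}

Here $\phi=|z|^2$ and $d\mu=e^{-|z|^2}dm$. We write $R=2^k$ throughout. Let
\[ \Psi(z)=\log|G(z)|^2-|z|^2. \]
By Proposition \ref{gen}, $\Pi$ determines $G$ up to a constant factor. The function
$G(z+a)e^{-\ol az}$ is tempered and has zero set $\Pi-a$. Hence $\Psi$, taken modulo additive
constants, is a stationary field. Let $Q_k=B(10R,R/2)$ and
\[ T_r(z)=\int_{B(z,r)}e^{\Psi(w)-\Psi(z)}\frac{dm(w)}{|z-w|},\qquad
\kappa_k=\frac1R\int_{Q_k}\frac{dm(z)}{1+T_R(z)}. \]
The number $\kappa_k$ measures how spread out $e^\Psi dm$ is on $Q_k$. Since
$T_R(z)\ge R^{-1}e^{-\Psi(z)}\int_{Q_k}e^\Psi dm$ on $Q_k$, we have $\kappa_k\le1$. We need two
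probabilistic facts, which we prove after deducing the theorem.

\begin{proposition}\label{mass}
Almost surely, $\int_{Q_k}e^\Psi dm\ge k^{-o(1)}R^3e^{D_k}$ as $k\to\infty$.
\end{proposition}

\begin{proposition}\label{cap}
Almost surely, $\sum_{k\ge1}k^{-0.45}\kappa_k=\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{gin}]
Only hereditary completeness remains. Put $X_k=\sum_j2^{-0.9|j-k|}e^{D_j-D_k}Y_j$. By
Proposition \ref{mom}(a), $\E X_k^{0.8}\le C\sum_j2^{(0.64-0.72)|j-k|}\le C$. Thus
$\P(X_k>k^{3/4})\le Ck^{-0.6}$, and a.s.
\begin{equation}\label{bad}
\sum_{k:\,X_k>k^{3/4}}k^{-0.45}<\infty.
\end{equation}
Fix a realization for which \eqref{bad} and all the almost sure statements above hold. The rest of
the argument is deterministic.

Let $p\in\Pi$ and $g=G/(z-p)$. Since $G\in\H_{\phi,2}$, the biorthogonal system consists of
multiples of the functions $g/(z-x)$, $x\in\Pi\setminus\{p\}$. Suppose that a unit vector $h$ is
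orthogonal to the mixed system of a partition $\Pi\setminus\{p\}=\L_1\sqcup\L_2$. Define
\[ d\eta=|h|^2d\mu,\qquad d\sigma=|g|^2d\mu,\qquad v=|h/g|. \]

We start from a Cauchy transform identity of the kind used in \cite{BBB1,BBB2,BBK}. Let
\[ I_1(z)=\int\frac{d\eta(w)}{z-w},\qquad I_2(z)=\int\frac{g(w)\ol{h(w)}}{z-w}\,d\mu(w). \]
The density of $\eta$ is integrable and tends to $0$ at infinity by \eqref{submean}, so $I_1$ tends to
$0$ at infinity. The density $g\ol he^{-|w|^2}$ has polynomial growth and is integrable against
$\br w^{-1}$, so $I_2$ is continuous and has polynomial growth. The function $gI_1-hI_2$ has
$\ol\partial$ derivative zero, so it is entire and tempered. It vanishes on $\L_1$, where $g=h=0$,
and on $\L_2$, where $g=I_2=0$. Multiplying it by $z-p$ and applying Proposition \ref{gen}, we get
\[ g\,(I_1-P)=hI_2\quad\text{for some polynomial }P. \]
If $P\ne0$, then $|z(I_1-P)|\ge1$ for large $z$. If $P=0$, we use
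$zI_1=1+\int w(z-w)^{-1}d\eta(w)$. In both cases, for large $z\notin\Pi$,
\begin{equation}\label{point}
1\le\int\frac{|w|\,d\eta(w)}{|z-w|}+v(z)|z|\int\frac{v(w)\,d\sigma(w)}{|z-w|}.
\end{equation}

For $z\in Q_k$ put
\[ U(z)=R\int_{B(z,R)}\frac{d\sigma(w)}{|z-w|},\quad V(z)=R\int_{B(z,R)}\frac{d\eta(w)}{|z-w|},\quad
F_k=\int\frac{R\,v(w)}{R+|w|}\,d\sigma(w). \]
Outside $B(z,R)$ we have $|z-w|\ge c(R+|w|)$, so this region contributes at most $o(1)+Cv(z)F_k$ to
\eqref{point}. Since $d\eta=v^2d\sigma$, the disc $B(z,R)$ contributes at most $CV+Cv\sqrt{UV}$ by
Cauchy--Schwarz. Therefore, for large $k$,
\begin{equation}\label{point2}
1\le C(V+v^2U+vF_k)\quad\text{on }Q_k\setminus\Pi.
\end{equation}

Let $\Theta\ge\sigma(Q_k)$, and suppose that the compact set $E=\{z\in Q_k:U(z)\le\Theta\}$ is not
empty. Given $w\in\C$, let $w'$ be a nearest point of $E$. Then $|z-w'|\le2|z-w|$ for $z\in E$, so
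\[ R\int_E\frac{d\sigma(z)}{|z-w|}\le2U(w')\le2\Theta. \]
Integrate \eqref{point2} over $E$ against $\sigma$. With $\eta_k=\eta(B(10R,2R))$, we obtain
$\sigma(E)\le C\Theta\eta_k+CF_k\sqrt{\eta_k\sigma(Q_k)}$, and hence
\[ \sigma(E)/\Theta\le C\eta_k+CF_k\sqrt{\eta_k/\sigma(Q_k)}. \]
On $B(10R,2R)$ we have $d\sigma\asymp R^{-2}e^\Psi dm$, so $\kappa_k\le C\int_{Q_k}U^{-1}d\sigma$.
Also $U\ge\sigma(Q_k)$ on $Q_k$, and the set where $U>k^2\sigma(Q_k)$ contributes at most $k^{-2}$ to
this integral. Summing over the remaining $O(\log k)$ dyadic levels of $U$ gives
\begin{equation}\label{kap}
\kappa_k\le Ck^{-2}+C\log k\,\Big(\eta_k+F_k\sqrt{\eta_k/\sigma(Q_k)}\Big).
\end{equation}

For the rest of this proof, include the unit disc in $A_0$. Let
$\eta_k^*=\sum_j2^{-0.1|j-k|}\eta(A_j)$. Then $\eta_k\le C\eta_k^*$ and $\sum_k\eta_k^*<\infty$.
Since $\sigma(A_j)\le C2^je^{D_j}Y_j$, two applications of Cauchy--Schwarz give
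\[ F_k\le C\sum_j\min(1,2^{k-j})\sqrt{\eta(A_j)\sigma(A_j)}\le C\sqrt{Re^{D_k}X_k\eta_k^*}. \]
Proposition \ref{mass} says that $\sigma(Q_k)\ge k^{-o(1)}Re^{D_k}$. So \eqref{kap} yields
$\kappa_k\le Ck^{-2}+k^{3/8+o(1)}\eta_k^*$ whenever $X_k\le k^{3/4}$. Together with \eqref{bad} and
$\kappa_k\le1$, this shows that $\sum k^{-0.45}\kappa_k<\infty$, contradicting Proposition \ref{cap}.
\end{proof}

To prove the two propositions we separate the scales of $\Psi$. Put
\[ \ol\Psi_k=\Psi*\nu_R,\qquad \Psi_k=\Psi-\ol\Psi_k,\qquad \Xi_k=\ol\Psi_k-\ol\Psi_{k+1}. \]
We have $\Delta\Psi=4\pi\sum_{x\in\Pi}\delta_x-4$. So $\Psi_k(z)$ and $\Xi_k(z)$ are the centred linear
statistics of $\log|\cdot-z|^2-\psi_R(\cdot-z)$ and of $(\psi_1-\psi_2)((\cdot-z)/R)$ respectively. Both
fields are stationary, and $\Psi_k(z)$ depends only on $\Pi\cap B(z,R)$. Jensen's formula gives
$\int\nu_R\log|G|^2dm=S(f_R)$, and Green's formula gives $\E S(f_R)=c_0(R^2-1)$, where
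$c_0=\int|z|^2\nu\,dm$. Thus
\begin{equation}\label{origin}
\ol\Psi_k(0)=D_k-c_0.
\end{equation}

\begin{proposition}\label{coarse}
(a) Let $\xi_k$ be the maximum of $|\Xi_k|+R|\nabla\Xi_k|$ on $B(0,20R)$, and let $\omega_k$ be the
oscillation of $\ol\Psi_k$ on this disc. For large $k$ and $0\le q\le k$,
\[ \E e^{q\xi_k}+\E e^{q\omega_k}\le Ce^{Cq^2}. \]
In particular, $\P(\xi_k+\omega_k>(\log k)^{2/3})\le k^{-2}$ for large $k$.

(b) Let $F,F'$ take values in $[0,1]$ and depend on the points in disjoint bounded Borel sets $A,A'$
respectively. Then $|\cov(F,F')|\le m(A)m(A')e^{-\operatorname{dist}(A,A')^2}$.
\end{proposition}

\begin{proof}
(a) For real $u\in C_c^\infty$ and $|q|\le c_uR^2$, the function $|z|^2-qu(z/R)$ is a weight of order
$2$ with constant $6$. Under it, $\var S(u(\cdot/R))\le C_u$ by \eqref{decay} and the variance formula
\eqref{form} below. By \eqref{tilt}, the Laplace transform of the centred statistic is therefore at
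most $e^{C_uq^2}$ in this range. All derivatives of $y\mapsto\Xi_k(Ry)$ are statistics of this kind.
Sobolev's inequality bounds $\xi_k$ by a constant times the average, over a fixed square, of the
absolute values of the derivatives of order at most $3$. Jensen's inequality now gives
$\E e^{q\xi_k}\le2e^{Cq^2}$ for $0\le q\le cR^2$.

Next, $\Psi\le C\log(2+|z|)$ because $G$ is tempered. The mean of $\Psi$ over the circle $|z|=t$ is
$\Psi(0)+2\int_0^t(N(r)-r^2)\,dr/r$, where $N(r)=\#(\Pi\cap B(0,r))$ has mean $r^2$ and variance
$O(r)$. So $\int_{B(0,L)}|\Psi|dm=O(L^{5/2})$ in probability. It follows that
\[ \sup_{B(0,2^n)}|\nabla\ol\Psi_n|\le C2^{-3n}\int_{B(0,2^{n+1})}|\Psi|dm\to0 \]
in probability. Letting $n\to\infty$ in $\ol\Psi_k=\sum_{k\le j<n}\Xi_j+\ol\Psi_n$, we get
$\omega_k\le C\sum_{j\ge k}2^{k-j}\xi_j$. Jensen's inequality gives the bound for $\omega_k$, and
Chernoff's bound gives the last assertion.

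(b) This is a known consequence of negative association; compare \cite{PDL}. Let $N,N'$ count the
points in $A,A'$. The functions $N\pm F$ and $N'\pm F'$ are increasing. Adding the inequalities given
by (B) in pairs, we find $|\cov(F,F')|\le-\cov(N,N')=\int_A\int_{A'}\K^2$. Here
$\K^2=\pi^{-2}e^{-|z-w|^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mass}]
Let $Z=R^{-3}\int_{B(0,R/2)}e^{\Psi_k}dm$. By \eqref{origin}, $e^{\Psi_k(0)}=e^{c_0}RW_k$, so
$\E Z\asymp1$. Consider the stationary field
$\Gamma(z)=R^{-3}e^{-\ol\Psi_k(z)}\int_{B(z,R)}e^\Psi dm$. By subharmonicity, the integral of $e^\Psi$
over the unit disc is at most a constant times its integral over $A_0$. Hence
$\Gamma(0)\le C\sum_{j<k}8^{j-k}e^{D_j-D_k}Y_j$. By H\"older's inequality and
Proposition \ref{mom}(c),
\[ \E[W_k\Gamma(0)^{1/3}]\le C\sum_{j<k}2^{j-k}\,\E[W_kY_j]^{1/3}\,\E[W_ke^{(D_j-D_k)/2}]^{2/3}
\le C\sum_{j<k}2^{(j-k)/6}\le C. \]
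For $z\in B(0,R/2)$ we have $Z\le e^{\omega_k}\Gamma(z)$. Therefore
\[ \E[Z^{4/3}e^{-\omega_k/3}]\le R^{-3}\int_{B(0,R/2)}\E[e^{\Psi_k(z)}\Gamma(z)^{1/3}]\,dm(z)\le C. \]
H\"older's inequality and Proposition \ref{coarse}(a) give $\E Z^{5/4}\le C$. Since $\E Z\asymp1$, we
conclude that $\P(Z\ge c)\ge c$ for large $k$.

Now let $i=k-\lceil\log_2\log k\rceil$ and $r=2^i$. Place $n\asymp\log^2k$ discs of radius $r/2$ in
$Q_k$, with centres at least $4r$ apart. For each such disc $Q$, the event
$\int_Qe^{\Psi_i}dm\ge cr^3$ has probability at least $c$, and depends on the points within $3r/2$ of
its centre. By Proposition \ref{coarse}(b), all these events fail with probability at most
$(1-c)^n+CnR^4e^{-r^2}$, which is summable in $k$.

By Proposition \ref{coarse}(a), stationarity and a union bound, a.s.\ for large $k$ we also have
$\omega_k\le(\log k)^{2/3}$, and $|\Xi_j|\le(\log k)^{2/3}$ on all $n$ discs for $i\le j<k$. Since
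$\Psi=\Psi_i+\sum_{i\le j<k}\Xi_j+\ol\Psi_k$, it follows from \eqref{origin} that
$\Psi\ge\Psi_i+D_k-o(\log k)$ on these discs. As $r=Rk^{-o(1)}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cap}]
Apply \eqref{one} to the weight $\phi-\psi_1$, and call the resulting function $G^-$. By \eqref{tilt}
and the Campbell formula,
\[ K_{\phi+f}(w,w)\,\E_\phi e^{-S(f)}=K_\phi(w,w)\,\E^we^{-S(f)}. \]
So the law of the zero set of $G^-$, weighted by $|G^-(w)|^2e^{-|w|^2}$, is a multiple of $\P^w$, and
the multiple does not depend on $w$. Comparing $w$ with $0$ gives
\begin{equation}\label{palm}
d\P^w=e^{\Psi(w)-\Psi(0)}\,d\P^0,
\end{equation}
a form of a theorem of Osada and Shirai \cite{OS}. Here $\Psi$ is formed from the tempered function
whose zero set is the Palm configuration. In the coupling (C), that function is $G/(z-x)$.

Write $T_r=T_r(0)$, and let $T'_r$ be the same quantity for $\Pi\setminus\{x\}$. Since
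$dT_r/dr=\int_0^{2\pi}e^{\Psi(re^{i\theta})-\Psi(0)}d\theta$, \eqref{palm} gives
\begin{equation}\label{ident}
\E^0\log(1+T_L)=\int_0^L\int_0^{2\pi}\E^{re^{i\theta}}\Big[\frac1{1+T_r}\Big]\,d\theta\,dr.
\end{equation}
Take $L=2^{2n+1}$. For the left side, use (C) with $w=0$. Since $|G(0)|\le1$, we have
$T'_L\ge c|x|^2e^{D_k}Y_k$ whenever $k\le2n$ and $|x|\le2^k$. By \eqref{big}, the left side is at
least $c\sqrt n$ for large $n$.

For the right side, use (C) with $|w|=r$. Except with probability $e^{-r^2/4}$ we have $|x|\ge r/2$.
Then $|1-\zeta/x|\le3$ for $|\zeta|\le r$, and so $T'_r\ge T_r/9$. The right side of \eqref{ident} is
therefore at most $C+C\sum_{k\le2n}2^k\,\E(1+T_{2^k})^{-1}$. By stationarity, the $k$th term equals
$\frac4\pi\E\kappa_k$. Hence
\[ \sum_{k\le2n}\E\kappa_k\ge c\sqrt n\quad\text{for large }n. \]

Define $\tilde\kappa_k\in[0,1]$ like $\kappa_k$, with $\Psi_k$ in place of $\Psi$. Then
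$e^{-\omega_k}\le\tilde\kappa_k/\kappa_k\le e^{\omega_k}$. Proposition \ref{coarse}(a) gives
$\E\tilde\kappa_k\ge k^{-0.01}(\E\kappa_k-k^{-2})$ for large $k$. So
$\Sigma_n=\sum_{k=1}^nk^{-0.47}\tilde\kappa_k$ has mean tending to infinity. The variable
$\tilde\kappa_k$ depends only on the points in $B(10R,5R/2)$, and this disc is at distance at least
$R$ from the earlier ones. Proposition \ref{coarse}(b) gives $\var\Sigma_n\le\E\Sigma_n+C$. By
Chebyshev's inequality and monotonicity, $\Sigma_n\to\infty$ a.s. Finally, a.s.\
$\kappa_k\ge k^{-0.01}\tilde\kappa_k$ for all large $k$.
\end{proof}

\section{The sine kernel process is not hereditarily complete}

Let $\Pi=\{x_j\}_{j\in\Z}$ be the sine kernel process, in increasing order with $x_0<0<x_1$, and let
\[ G(z)=\lim_{n\to\infty}\prod_{|j|\le n}(1-z/x_j),\qquad \Phi(z)=|e^{i\pi z}G(z)|. \]
Let $\Phi_n^+$ and $\Phi_n^-$ be the maximum and minimum of $\Phi(t+i)$ over $|t-n|\le1$. Fix
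$\theta=1/200$.

\begin{proposition}\label{sineest}
Let $q,\eps>0$. The following hold almost surely.
\begin{itemize}
\item[(a)] $\Phi$ has at most polynomial growth in $\{\im z\ge1\}$.
\item[(b)] $\sum_{|n|\le T}(\Phi_n^+)^q=O(T^{1+q^2/4+\eps})$.
\item[(c)] For large dyadic $T$, $\Phi_n^+\le T^{1/4}\Phi_{n'}^-$ whenever $|n|\le T$ and
$|n-n'|\le T^{5\theta}$.
\item[(d)] $\operatorname{dist}(x,\Pi)\le C\log(2+|x|)$ on $\R$, and
$\#(\Pi\cap[n,n+1])=o(\log|n|)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sine}]
Fix $p\in\Pi$. For $y\in\Pi$, both $|G(z)|$ and $|G(z)/(z-y)|$ are even in $\im z$ and increase with
$|\im z|$. By (a), any function
\begin{equation}\label{shape}
F(z)=G(z)\sum_{y\in\Pi}\frac{c_y}{z-y},\qquad\sum|c_y|<\infty,
\end{equation}
is therefore entire of exponential type at most $\pi$. It belongs to $PW$ as soon as
$F(\cdot+i)\in L^2(\R)$. By (b), the functions $g_y=G/((z-p)(z-y))$, $y\in\Pi\setminus\{p\}$, belong
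to $PW$. Up to normalization they form the biorthogonal system.

We will find a set $\L_2\subset\Pi\setminus\{p\}$ with two properties.
\begin{itemize}
\item[(1)] There is a bounded functional $\mathcal L$ on $PW$ with $\mathcal L(F)=\sum c_y$ for every
$F\in PW$ of the form \eqref{shape} whose coefficients are supported on $\L_2\cup\{p\}$.
\item[(2)] Some such $F$ has $\sum c_y=1$.
\end{itemize}
This suffices. Indeed, $\mathcal L$ vanishes on the closed span $V$ of $\{g_y\}_{y\in\L_2}$, so
$F\notin V$. Both $F$ and all members of $V$ vanish on $\L_1=\Pi\setminus(\L_2\cup\{p\})$. The
component of $F$ orthogonal to $V$ is then a nonzero vector orthogonal to the mixed system.

\emph{The peaks of $G$.} Let $\beta=\theta/3$, let $n_0$ be large, and put
\[ \mathcal P=\{n\in\Z:|n|\ge n_0,\ \Phi_n^+>|n|^{1-\beta}\}. \]
Applying (b) with $q=2$ on dyadic blocks, and then with $q=2-2\beta$, we get
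\begin{equation}\label{peaks}
\#(\mathcal P\cap[-T,T])=O(T^\theta),\qquad
\sum_{|n|\le T,\ n\notin\mathcal P}(\Phi_n^+)^2=O(T^{2-\beta^2/2}).
\end{equation}
The second bound uses $2\beta(1-\beta)+1+(1-\beta)^2=2-\beta^2$.

\emph{Proof of (1).} Let $n\in\mathcal P$. By (c), $|G(t+i)|\ge|n|^{2/3}$ for
$|t-n|\le3|n|^{4\theta}$. By (d), the integral of
\[ \log|G(t+i)/G(t)|=\tfrac12\sum_{y\in\Pi}\log\big(1+(t-y)^{-2}\big) \]
over any unit interval in this range is $o(\log|n|)$. So we can choose $a_n<n<b_n$, each at a distance
from $n$ between $2|n|^{4\theta}$ and $2|n|^{4\theta}+1$, at which $|G|\ge|n|^{1/2}$. Then
$|G|\ge|n|^{1/2}$ on the whole boundary of the rectangle $(a_n,b_n)+i(-1,1)$.

Let $\Omega$ be the union of these rectangles, and let $\L_2=\Pi\cap\Omega$. For large $n_0$ we have
$p\notin\ol\Omega$. By \eqref{peaks}, the components $\Omega_j$ of $\Omega$ are bounded, and
\[ \sum_j\int_{\partial\Omega_j}\frac{|dz|}{|G(z)|}\le C\sum_{n\in\mathcal P}|n|^{4\theta-1/2}<\infty. \]
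Every $F\in PW$ is bounded by $C\|F\|$ on $\{|\im z|\le1\}$. Hence
\[ \mathcal L(F)=\frac{F(p)}{G'(p)}+\sum_j\frac1{2\pi i}\int_{\partial\Omega_j}\frac{F(z)}{G(z)}\,dz \]
is a bounded functional, and the residue theorem gives (1).

\emph{Proof of (2).} We first construct a bounded multiplier that is small at the peaks. Let
\[ w(z)=\sum_{n\in\mathcal P}\frac{|n|^\theta}{z-n},\qquad r(z)=\frac1{1+iw(z)}. \]
We have $\re(iw)=\sum|n|^\theta\im z/|z-n|^2$. So $|r|\le1$ in the closed upper half-plane, and
\begin{equation}\label{small}
|r(t+i)|\le2|n|^{-\theta}\quad\text{for }n\in\mathcal P,\ |t-n|\le1.
\end{equation}
On $\R$ the function $w$ is real, so there $(\im r)^2\le|r|^2=\re r$ and $|\im r|\le\min(1,|w|)$.

Let $J=\bigcup_{n\in\mathcal P}[n-|n|^{4\theta},n+|n|^{4\theta}]$. For real $x\notin J$, the terms of
$w(x)$ with $|x|/2\le|n|\le2|x|$ contribute $O(\br x^{-2\theta})$ by \eqref{peaks}, and the others
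contribute $O(\br x^{2\theta-1})$. So $|\im r(x)|\le C\br x^{-2\theta}$ off $J$. Since
$\int_Jdx/\br x<\infty$, the integral in
\[ r(z)=1+\frac1\pi\int_\R\frac{\im r(x)}{x-z}\,dx,\qquad\im z>0, \]
converges absolutely. The identity holds because the imaginary parts agree by Poisson's formula, and
both sides tend to $1$ as $z\to i\infty$.

We now move the singularities onto $\Pi$. Let $x^*$ be a point of $\Pi$ nearest to $x$. By (d),
$|x-x^*|\le\delta(x):=C\log(2+|x|)$. For large $n_0$, this gives $x^*\in\L_2$ for all $x\in J$. Define
\[ \tilde r(z)=1+\frac1\pi\int_J\frac{\im r(x)}{x^*-z}\,dx=1+\sum_{y\in\L_2}\frac{d_y}{y-z},
\qquad F(z)=\frac{G(z)\tilde r(z)}{z-p}. \]
Here $\sum|d_y|/|y-p|<\infty$. The identity
$\frac1{(y-z)(z-p)}=\frac1{y-p}\big(\frac1{z-p}-\frac1{z-y}\big)$ shows that $F$ has the form
\eqref{shape}, with coefficients supported on $\L_2\cup\{p\}$ and summing to $1$.

It remains to check that $F(\cdot+i)\in L^2(\R)$. Let $z=t+i$. Since $|x^*-z|\ge1$, we have
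$|x-z|\le(1+\delta(x))|x^*-z|$, and so
\[ |\tilde r(z)-r(z)|\le\int_\R\frac{\delta(x)(1+\delta(x))|\im r(x)|}{|x-z|^2}\,dx
+C\int_\R\frac{\br x^{-2\theta}}{|x-z|}\,dx. \]
Poisson's formula gives $\int(\im r(x))^2|x-z|^{-2}dx\le\pi\re r(z)$. Applying Cauchy--Schwarz to the
first integral, and using $|r|\le1$, we find
\[ |\tilde r(t+i)|^2\le C\log^4(2+|t|)\,\big(|r(t+i)|+\br t^{-4\theta}\big). \]
Use \eqref{peaks} away from the peaks, and \eqref{small} and (b) at the peaks. This gives
\[ \int_{T\le|t|\le2T}|F(t+i)|^2dt\le CT^{-2}\log^4T\,\big(T^{2-\beta^2/2}+T^{2-\theta/2}\big), \]
which is summable over dyadic $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sineest}]
Let $U_N$ be a Haar unitary matrix, with eigenvalues $u_j$, and let
$P_N(\zeta)=\det(1-\zeta U_N^{-1})$. Chhaibi, Najnudel and Nikeghbali \cite{CNN} proved that the
product defining $G$ converges a.s., and that $P_N(e^{2\pi iz/N})/P_N(1)$ converges in law, locally
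uniformly, to $e^{i\pi z}G(z)$. For a smooth real $f$ of mean zero on the circle, the Toeplitz
determinants $\E e^{\sum f(u_j)}$ increase to the Szeg\H o limit $\exp\sum_{k\ge1}k|\hat f(k)|^2$
(\cite{Si}, Sections 2.1 and 6.1).

Apply this to $f(u)=q\log|(1-\zeta\ol u)/(1-\zeta'\ol u)|$ with $|\zeta|,|\zeta'|<1$. Then
$|\hat f(k)|=q|\zeta^k-\zeta'^k|/(2k)$, so
\[ \E\left|\frac{P_N(\zeta)}{P_N(\zeta')}\right|^q\le
\left(\frac{|1-\zeta\ol{\zeta'}|^2}{(1-|\zeta|^2)(1-|\zeta'|^2)}\right)^{q^2/4}. \]
By Fatou's lemma, for $z,w$ in the upper half-plane and all $q>0$,
\begin{equation}\label{szego}
\E\left(\frac{\Phi(z)}{\Phi(w)}\right)^q\le\left(\frac{|z-\ol w|^2}{4\im z\,\im w}\right)^{q^2/4}.
\end{equation}
Every real power of $\Phi$ is subharmonic in the upper half-plane. So $(\Phi_n^+)^q$ and
$(\Phi_n^-)^{-q}$ are bounded by constant multiples of the integrals of $\Phi^q$ and $\Phi^{-q}$ over
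$[n-2,n+2]+i[\frac12,\frac32]$.

With $q=2$ and $w=i$, \eqref{szego} shows that $\int_{\im z>1/2}\Phi^2\br z^{-5}dm<\infty$ a.s. This
gives (a) by subharmonicity. With $z=iT$, $w=i$ and $q$ small, the Borel--Cantelli lemma gives
$\Phi(iT)\le T^{o(1)}$ along dyadic $T$. Moreover $\E(\Phi_n^+/\Phi(iT))^q\le CT^{q^2/4}$ for
$|n|\le T$. Markov's inequality and Borel--Cantelli then give (b). With $q=8$, the probability that
(c) fails for a given $T$ is at most $CT^{1+5\theta}\cdot T^{160\theta}\cdot T^{-2}$, which is summable
over dyadic $T$.

For (d), an interval $I$ is empty with probability $\det(1-1_IK1_I)\le e^{-|I|}$. By Hadamard's
inequality, a unit interval contains at least $j$ points with probability at most $1/j!$.
Borel--Cantelli completes the proof.
\end{proof}

\section{Kernel and covariance estimates}\label{est}

We end with the proofs of Propositions \ref{kernel} and \ref{covar}. For $\phi=\phi_0$, the first is
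contained in the work of Christ \cite{Ch} and of Marzo and Ortega-Cerd\`a \cite{MO}. We include the
standard Agmon-type argument, because we need uniformity under bounded perturbations.

\begin{proof}[Proof of Proposition \ref{kernel}]
On $B(z,\ell(z)/2)$ we have $\ell\asymp\ell(z)$, so the Green potential of $\Delta\phi_0$ in this disc
is bounded. This gives $H$, and \eqref{submean} is the sub-mean inequality for $|Fe^{-H}|^2$.

By \cite{MO}, if $\Delta\phi_0$ is a doubling measure, then
$K_{\phi_0}(z,z)e^{-\phi_0(z)}\asymp r(z)^{-2}$, where $B(z,r(z))$ has $\Delta\phi_0$-mass one. Our
$\Delta\phi_0$ is doubling, $r\asymp\ell$, and $K_\phi(z,z)\asymp K_{\phi_0}(z,z)$. This proves the
lower bound.

Fix $w$, and put $d(z)=|z-w|/\ell(w)$ and $\delta=\min(1,\rho/2)$. If $\br z/\br w\in[\frac12,2]$,
then $\ell(z)\asymp\ell(w)$. Otherwise, with $T=\max(\br z,\br w)$, we have $|z-w|\ge T/2$ and
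$\ell(z),\ell(w)\le T^{1-\delta}$. Consequently, for each $\eps\in(0,1)$ there is $b=b(\eps,\rho)\ge1$
with
\begin{equation}\label{geom}
\ell(w)\le C(1+d(z))^C\ell(z),\qquad \ell(z)\le\eps\,(b+d(z))\,\ell(w).
\end{equation}
For $b'>b$ consider the bounded function $\vartheta=\frac N2\log\frac{1+d^2/b^2}{1+d^2/b'^2}$. By
\eqref{geom}, $|\nabla\vartheta|^2+|\Delta\vartheta|\le C_N\eps^2\ell^{-2}$.

Let $u=K_\phi(\cdot,w)$, and take norms in $L^2(e^{-\phi}dm)$. H\"ormander's theorem solves
$\ol\partial\alpha=v$ with $\int|\alpha|^2e^{-\varphi}\le4\int|v|^2e^{-\varphi}/\Delta\varphi$ whenever
$\varphi\in C^2$ and $\Delta\varphi>0$. Apply it with $\varphi=\phi_0+2\vartheta$ and
$v=\ol\partial(e^{2\vartheta}u)$. For small $\eps$ we get
$\|e^{-\vartheta}\alpha\|\le\frac12\|e^\vartheta u\|$. The function $F=e^{2\vartheta}u-\alpha$ belongs
to $\H_\phi$, so by \eqref{submean},
\[ \tfrac12\|e^\vartheta u\|^2\le|(F,u)|=|F(w)|\le C\ell(w)^{-1}e^{\phi(w)/2}\|e^{-\vartheta}F\|
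\le C\ell(w)^{-1}e^{\phi(w)/2}\|e^\vartheta u\|. \]
Letting $b'\to\infty$ gives $\int\K(z,w)^2(1+d(z))^{2N}dm(z)\le C\ell(w)^{-2}$. Since $N$ is
arbitrary, \eqref{submean} and \eqref{geom} turn this into \eqref{decay}.
\end{proof}

For the Ginibre ensemble, the constant in Proposition \ref{covar} is that of the Gaussian free field
limit of Rider and Vir\'ag \cite{RV}. For general weights we obtain it from the reproducing property.

\begin{proof}[Proof of Proposition \ref{covar}]
Adding a constant to $\phi'$ changes neither the process nor $\K$. So assume $\phi'(0)=\phi(0)$; then
$|\phi'-\phi|\le C\log(2+|z|)$ uniformly over $\F$. Write $K=K_{\phi'}$ and $d\mu=e^{-\phi'}dm$, and let
\begin{equation}\label{form}
\mathcal C(f,g)=\frac12\iint(f(z)-f(w))(g(z)-g(w))\,\K(z,w)^2\,dm(z)\,dm(w).
\end{equation}
As $K$ is a projection, this equals $\cov(S(f),S(g))$ for bounded real $f,g$ of compact support.

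Let $\chi_t(z)=\int_{|\zeta|>|z|}\nu_t\,dm$. This function equals $1$ for $|z|\le t/2$ and $0$ for
$|z|\ge t$, and $f_R=2\int_1^R\chi_t\,dt/t$. We claim that for $t,r\ge1$, with $\delta=\min(1,\rho/2)$,
\begin{equation}\label{claim}
\mathcal C(\chi_t,\psi_r)=\begin{cases}O(t^{-\delta}),&r\ge4t,\\
O(1),&t/4<r<4t,\\ -1+O(t^{-\delta}),&r\le t/4.\end{cases}
\end{equation}
Integrating in $t$ gives $\mathcal C(f_R,\psi_r)=-2\log(R/r)+O(1)$ for $r\le R$. Subtracting the case
$r=1$ proves the covariance formula.

Call a pair $(z,w)$ \emph{near} if $|z|,|w|\in[t/4,2t]$. For any other pair with
$\chi_t(z)\ne\chi_t(w)$, we have $|z-w|\ge c(\br z+\br w)\ge ct$. By \eqref{decay}, $\K(z,w)$ is then
smaller than any power of $\br z+\br w$, so these pairs contribute $O(1/t)$. For near pairs, the
differences of $\chi_t$ and of $\psi_r$ are $O(|z-w|/t)$, and \eqref{decay} gives
\[ \iint_{\text{near}}(|z-w|/t)^j\,\K^2\le Ct^{-(j-2)\rho/2},\qquad j=2,3. \]
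If $r\ge4t$, then $\psi_r(z)=\psi_r(w)$ for near pairs. This proves the first two cases of
\eqref{claim}.

In the third case, $\psi_r(z)-\psi_r(w)=2\re\frac{z-w}z+O(|z-w|^2/t^2)$ for near pairs. Restoring the
other pairs at a cost of $O(1/t)$, we get
\begin{equation}\label{lin}
\mathcal C(\chi_t,\psi_r)=\re\iint(\chi_t(z)-\chi_t(w))\frac{z-w}z\,|K(z,w)|^2\,d\mu(z)\,d\mu(w)
+O(t^{-\delta}).
\end{equation}
The terms with $\chi_t(z)$ and with $\chi_t(w)$ each converge absolutely. The first is zero, because
$w\mapsto(z-w)K(w,z)$ belongs to $\H_{\phi'}$ and vanishes at $z$.

For the second, let $u=K_\phi(\cdot,0)/K_\phi(0,0)$ and $u_1(w)=\int K(w,z)u(z)z^{-1}d\mu(z)$. Both
are entire. By \eqref{decay}, $|u|e^{-\phi'/2}$ and $|u_1|e^{-\phi'/2}$ decay faster than any power,
uniformly in $\phi'$. The function
\[ z\mapsto\big((z-w)K(z,w)+wK(0,w)u(z)\big)/z \]
belongs to $\H_{\phi'}$. Reproducing it at $w$ gives
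\[ \int\frac{z-w}z\,|K(z,w)|^2\,d\mu(z)=K(0,w)\big(u(w)-wu_1(w)\big). \]
By the reproducing property at $0$, the $\mu$-integral of the right side is $u(0)=1$. Inserting the
factor $\chi_t(w)$ changes this by $O(1/t)$. So \eqref{lin} gives the third case of \eqref{claim}.

We turn to the means. For $L\ge R$, \eqref{tilt} and the covariance formula give
\[ \E_{\phi-if_L}S(f_R)-\E_\phi S(f_R)=\int_0^i\cov_{\phi-\tau f_L}(S(f_R),S(f_L))\,d\tau
=2i\log R+O(1). \]
Let $K_1,\mu_1$ and $K_2,\mu_2$ correspond to the weights $\phi-if_L+i\psi_L(0)$ and $\phi+i\psi_1$.
These weights agree on $B(0,L/2)$, and differ by $O(\log(2+|z|))$ uniformly in $L$. By
\eqref{decay}, the kernel functions of each space belong to the other space. Hence
\[ K_1(z,w)-K_2(z,w)=\int_{|x|>L/2}K_2(z,x)K_1(x,w)\,d(\mu_2-\mu_1)(x). \]
By \eqref{decay} again, this tends to $0$ locally uniformly as $L\to\infty$. Therefore
$\E_{\phi-if_L}S(f_R)\to\E_{\phi+i\psi_1}S(f_R)$, which completes the proof.
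\end{proof}

\end{document}
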